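\documentclass[aps,pra,onecolumn,superscriptaddress]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\cL}{\mathcal L}
\newcommand{\cH}{\mathcal H}
\newcommand{\cW}{\mathcal W}
\newcommand{\cM}{\mathcal M}
\newcommand{\sA}{\mathsf A}
\newcommand{\sT}{\mathsf T}
\newcommand{\sE}{\mathsf E}
\newcommand{\sU}{\mathsf U}
\newcommand{\sY}{\mathsf Y}
\newcommand{\halpha}{\hat\alpha}

\begin{document}

\title{Stable Wannier solitons of arbitrary pattern and exponentially long-lived Wannier breathers in spin-orbit-coupled Bose-Einstein condensates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a spin-orbit-coupled Bose-Einstein condensate in an optical lattice whose lowest band is isolated and nearly flat. We prove that every set of lattice sites, finite or infinite, carries a spectrally stable Wannier soliton, for either sign of the interaction. The only requirement is that the hopping, the overlap of the Wannier functions, and the coupling to the upper bands be below a threshold, which does not depend on the set. Stability is decided by an effective energy of the phases rather than by symmetry. In particular, we exhibit a flat band in which the fully symmetric three-hump solitons are unstable, while solitons that break time reversal are stable. We also construct Wannier breathers with any finite number of humps. Suitably prepared solutions of the full Gross-Pitaevskii equation are shown to obey a few-mode Hamiltonian for times exponentially long in the inverse population imbalance.
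\end{abstract}

\maketitle

\section{Introduction}

In a Bose-Einstein condensate (BEC) held in an optical lattice, spin-orbit coupling (SOC) can make the lowest band nearly flat~\cite{Zhang2013}. A weak nonlinearity is then enough to confine the atoms to one cell. Wang, Zhang, and Konotop~\cite{WZK} described the resulting \emph{Wannier solitons} (WSs) by a small-amplitude expansion and computed families with one, two, and three humps. The families having all the symmetries of the Hamiltonian were numerically stable, and the others were unstable. The same authors introduced \emph{Wannier breathers}, in which neighboring humps exchange atoms, and followed them in simulations over a finite time. Later studies, also based on formal expansions and numerics, addressed two-dimensional lattices and arrays of such solitons~\cite{Shen,He,WZK2026}.

On the rigorous side, the Wannier expansion~\cite{AKKS} has been justified for scalar Gross-Pitaevskii (GP) equations with deep lattices. This was done for stationary states~\cite{PSM,FS}, and for the dynamics on times of the order of the inverse hopping~\cite{PS,Sacchetti}. Multi-hump states of the continuous equation can be coded by sequences of symbols~\cite{Alfimov}, and their stability has been examined numerically~\cite{Kizin}. In discrete models, multi-site states are obtained from the limit of uncoupled sites~\cite{MacKayAubry}, and their stability is related to an effective Hamiltonian of the phases~\cite{Aubry,AMS,PKF}. The usual criteria concern a fixed finite configuration whose degeneracy is lifted at a known order. Exponentially long times were reached by Bambusi and Sacchetti~\cite{BS} for a trap with finitely many wells, where the spectrum is discrete.

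These results do not settle the flat-band problem. The nearest-neighbor hopping is suppressed there, so that longer hoppings and nonlinear overlaps compete, with no prescribed signs or hierarchy. Moreover, a breather is coupled to infinitely many empty sites and to a continuum of upper bands. In a repulsive condensate these two kinds of excitations have energies of opposite sign, and energy conservation does not keep them small.

In this work we treat the full continuous model under a single smallness condition, introduced in Sec.~\ref{flat}. In Sec.~\ref{solitons} we prove that every pattern of sites carries a stable WS, with a threshold independent of the pattern and without any nondegeneracy assumption (Theorem~\ref{th1}). We then show that the link between symmetry and stability observed in Ref.~\cite{WZK} can be reversed in the same model (Theorem~\ref{th2}). In Sec.~\ref{breathers} we prove an exponential lower bound on the lifetime of Wannier breathers (Theorem~\ref{th3}). The scope of the results is discussed in the Conclusion.

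\section{Flat band and the small parameter}
\label{flat}

We use the dimensionless model of Ref.~\cite{WZK} for the spinor $\Psi=(\Psi_1,\Psi_2)^T$:
\begin{equation}
\label{GP}
i\partial_t\Psi=H\Psi+g|\Psi|^2\Psi,\qquad
H=-\tfrac12\partial_x^2-i\gamma\sigma_z\partial_x+\tfrac{\Omega}{2}\sigma_x+V_0\sin^2x,
\end{equation}
where $|\Psi|^2=\Psi^\dagger\Psi$, $V_0\ge0$, and $g\neq0$. The Hamiltonian commutes with $\halpha_1=-\mathcal P\sigma_x$, with the time reversal $\halpha_2=-\mathcal K\sigma_x$, and with their product. Here $\mathcal P$ is the inversion and $\mathcal K$ is the complex conjugation.

Let the lowest band be simple and isolated, let $P$ be its projector, and put $Q=1-P$. The band has an orthonormal basis of exponentially localized, $\halpha_2$-invariant Wannier functions (WFs) $w_n(x)=w_0(x-n\pi)$~\cite{Kohn,Nenciu83}. They satisfy
\begin{equation}
Hw_n=\bar\mu w_n+\sum_{l\ne0}f_lw_{n+l},
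\end{equation}
with real $f_l=f_{-l}$. We choose a chemical potential $\mu$ below the second band, such that $\epsilon=\mu-\bar\mu$ has the sign of $g$. With $\chi=\int|w_0|^4dx$, we set
\begin{equation}
\Psi(x,t)=\sqrt{\epsilon/g}\;e^{-i\mu t}\psi(\chi x,\tau),\qquad \tau=\epsilon t .
\end{equation}
From now on the rescaled coordinate is used, so that $\int|w_0|^2=\int|w_0|^4=1$. The GP equation becomes
\begin{equation}
\label{scaled}
i\dot\psi=L\psi+|\psi|^2\psi,\qquad L=(H-\mu)/\epsilon .
\end{equation}
It conserves $\|\psi\|_2$ and $\cH(\psi)=\langle\psi,L\psi\rangle+\frac12\int|\psi|^4$. The physical norm is $N=\epsilon\|\psi\|_2^2/(g\chi)$.

The small parameter is
\begin{equation}
\label{delta}
\delta=\frac{1}{|\epsilon|}\sum_{l\ne0}|f_l|+\kappa+\eta,\qquad
\kappa=\sum_{(l_1,l_2,l_3)\ne(0,0,0)}\Big|\int(w_0^\dagger w_{l_1})(w_{l_2}^\dagger w_{l_3})\Big| ,
\end{equation}
where $\eta$ is the larger of the operator norms of $L^{-1}Q$ on $L^2$ and on $L^\infty$. The first term compares the bandwidth with the nonlinear shift $\epsilon$, the second measures the overlap of the WFs, and the third compares $\epsilon$ with the gap. Because the band is the lowest one, $L$ has a definite sign on the range of $Q$, and $|L|\ge1/\delta$ there. We also fix a bound on the shape of the WFs:
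\begin{equation}
\label{K}
\sup_x\sum_n|w_n(x)|+\|w_0\|_1+\frac{|\mu|+|\bar\mu|+\gamma^2+|\Omega|}{\chi^2}\le K .
\end{equation}
Unless stated otherwise, the constants $c$ and $C$, and those in $O(\cdot)$, depend only on $K$.

The parameter $\delta$ can be made arbitrarily small in the model~(\ref{GP}). Let $J$ be the nearest-neighbor tunneling amplitude of the scalar lattice $V_0\sin^2x$, and take $\Omega=MJ$. Let $\gamma$ lie in a bounded interval, let $M$ be large, and then let $V_0$ be large enough for this $M$. We show in the Appendix that, for $|\epsilon|\le J\sqrt M$,
\begin{gather}
K=O(1),\qquad \kappa=O(M^{-1}),\qquad \eta=O\big(|\epsilon|/(JM)\big),\label{regime1}\\
\Big|\frac{f_1}{J}+\cos\pi\gamma\Big|+\Big|\frac{f_2}{J}-\frac{\sin^2\pi\gamma}{M}\Big|+\sum_{l\ge3}\frac{|f_l|}{J}=O(M^{-3}).\label{regime2}
\end{gather}
Thus $\delta=O(M^{-1/2})$ at $|\epsilon|=J\sqrt M$. If $\cos\pi\gamma=O(1/M)$, the SOC narrows the band by a factor of order $M$, which is the flattening mechanism of Ref.~\cite{Zhang2013}. In that case $\delta=O(M^{-1/2})$ in the whole interval $J/\sqrt M\le|\epsilon|\le J\sqrt M$.

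\section{Wannier solitons}
\label{solitons}

\subsection{Wannier expansion}

Writing $\psi=\sum_nA_nw_n+z$ with $z=Q\psi$, we obtain the exact system
\begin{equation}
\label{system}
i\dot A_n=(|A_n|^2-1)A_n+p_n(A,z),\qquad i\dot z=Lz+Q|\psi|^2\psi .
\end{equation}
The remainder $p$ collects the hopping, the overlaps entering $\kappa$, and the cubic terms containing $z$. In each cubic term we estimate one factor in $\ell^q$ or $L^q$ and the other two in the supremum norm. For bounded $\|A\|_\infty$ and $\|z\|_\infty$, and for both $q=2$ and $q=\infty$, this gives
\begin{equation}
\label{p}
\|p\|_q\le C(\delta\|A\|_q+\|z\|_q),\qquad \|D_Ap\|\le C(\delta+\|z\|_\infty),\qquad \|D_zp\|\le C .
\end{equation}

\subsection{Soliton families}

Let $S\subset\mathbb Z$ be a set of $m<\infty$ occupied sites. We put $A_n=(1+a_n)e^{i\theta_n}$ for $n\in S$ and $A_n=b_n$ for $n\notin S$. At fixed phases $\theta$, we first solve all the stationary equations except those for the phases:
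\begin{equation}
\label{LS}
a_n=-\tfrac12\big[3a_n^2+a_n^3+\mathrm{Re}(e^{-i\theta_n}p_n)\big],\qquad
b_n=|b_n|^2b_n+p_n,\qquad z=-L^{-1}Q|\psi|^2\psi .
\end{equation}
For $v=(a,b,z)$ we use the norms $\|v\|_q=\|a\|_q+\|b\|_q+\Lambda\|z\|_q$. By~(\ref{p}), the right-hand side of~(\ref{LS}) is $O(\Lambda\delta)$ in the supremum norm at $v=0$. In both norms its Lipschitz constant is at most $C(\|v\|_\infty+\Lambda\delta+1/\Lambda)$. We choose $\Lambda$ large and then $\delta$ small, so that this constant is below $1/4$ in a fixed ball around the origin. There is then a unique solution $\psi_\theta$ in that ball, and
\begin{equation}
\label{v}
\|v\|_\infty\le C\delta,\qquad \|v\|_2\le C\delta\sqrt m,\qquad \|z\|_2\le C\eta\sqrt m .
\end{equation}
No constant depends on $S$. The argument also applies for $|\mathrm{Im}\,\theta_n|<1$ when $\psi$ and its conjugate are treated as independent, so $\psi_\theta$ is analytic in $\theta$.

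Equations~(\ref{LS}) say that $\cH$ is stationary with respect to $v$. Hence $\psi_\theta$ is a soliton exactly when $\theta$ is a critical point of the \emph{phase energy}
\begin{equation}
\cW(\theta)=\cH(\psi_\theta),\qquad\theta\in\mathbb T^m .
\end{equation}
By uniqueness, $\psi_{-\theta}=\halpha_2\psi_\theta$, so $\cW$ is even. Every $\theta\in\{0,\pi\}^m$ is therefore critical, and we call the corresponding solitons \emph{real}.

Perturbations of a soliton obey $i\dot\xi=\cL\xi$, where
\begin{equation}
\cL\xi=L\xi+|\psi|^2\xi+2\,\mathrm{Re}(\psi^\dagger\xi)\,\psi .
\end{equation}
As usual, we replace $\xi$ and its conjugate by two independent square-integrable components $(\xi^+,\xi^-)$. In this doubled space $\cL$ is self-adjoint, and the Bogoliubov--de Gennes equation reads $\cL\xi=\omega\Sigma\xi$, with $\Sigma=\mathrm{diag}(1,-1)$. A state is \emph{spectrally stable} if the whole spectrum of $\Sigma\cL$ is real.

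\begin{theorem}
\label{th1}
There is $\delta_0>0$, depending only on $K$, such that the following holds for $\delta\le\delta_0$ and either sign of $g$.

(a) For finite $S$, a soliton $\psi_\theta$ is spectrally stable if the Hessian $\cW''(\theta)$ is nonnegative. For real solitons this condition is also necessary.

(b) Every nonempty set $S\subset\mathbb Z$, finite or infinite, carries a spectrally stable stationary state with
\begin{equation}
\label{shape}
\Big\|\psi-\sum_{n\in S}e^{i\theta_n}w_n\Big\|_\infty\le C\delta
\end{equation}
for some phases $\theta_n$. If $S$ has $m$ sites, then $N=m(\mu-\bar\mu)[1+O(\delta)]/(g\chi)$.
\end{theorem}

\subsection{Stability}

We first describe the structure of $\cL$, using only the supremum bound in~(\ref{v}). Let $\sA$ and $\sT$ be the closed real spans of $e^{i\theta_n}w_n$ and of $ie^{i\theta_n}w_n$, $n\in S$. They are the amplitude and phase directions. Let $\sE$ be the complex span of the WFs of the empty sites, and let $\sU$ be the range of $Q$. We keep these names in the doubled space. There $\Sigma$ interchanges $\sA$ and $\sT$, and splits $\sE$ and $\sU$ into eigenspaces $\sE^\pm$ and $\sU^\pm$. Differentiation of~(\ref{system}) gives
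\begin{equation}
\label{structure}
\cL=\cL_0+R,\qquad \cL_0=2|_\sA\oplus0|_\sT\oplus(-1)|_\sE\oplus L|_\sU,\qquad \|R\|\le C,\qquad\|PRP\|\le C\delta .
\end{equation}

Put $\sY=\sA\oplus\sE\oplus\sU$. The $\sU$ block of $\cL$ has an inverse of norm $O(\delta)$. Eliminating this block, we find that the $\sY$ block is invertible and
\begin{equation}
\label{inverse}
\cL_{\sY\sY}^{-1}=\tfrac12|_\sA\oplus(-1)|_\sE\oplus0|_\sU+O(\delta).
\end{equation}
We can thus define the bounded operator $\cM=\cL_{\sT\sT}-\cL_{\sT\sY}\cL_{\sY\sY}^{-1}\cL_{\sY\sT}$ on $\sT$. At a soliton the Hessian of $\cH$ is $2\cL$, and variations of $\theta$ and of $v$ span $\sT$ and $\sY$, respectively. Since $\cW$ results from eliminating $v$, its Hessian is the form of $2\cM$ on the vectors $\sum_{n\in S}i\vartheta_nA_nw_n$. In particular, $\cW''\ge0$ is equivalent to $\cM\ge0$.

\emph{Sufficiency of $\cM\ge0$.} The operator $\Sigma\cL$ is a bounded perturbation of a self-adjoint one, so its spectrum lies in a horizontal strip. If the spectrum is not real, it has a nonreal boundary point $\omega$. Such a point is an approximate eigenvalue: $(\cL-\omega\Sigma)\xi=o(1)$ along a sequence of unit vectors. Taking the inner product with $\xi$ and separating the imaginary part, we get
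\begin{equation}
\label{neutral}
\langle\xi,\Sigma\xi\rangle=o(1),\qquad\langle\xi,\cL\xi\rangle=o(1).
\end{equation}
The upper-band components satisfy $(L\mp\omega)\xi_\sU^\pm=O(1)$, with $L$ replaced by its conjugate in the second component. Since $L$ has a definite sign on $\sU$, at least one of $\xi_\sU^\pm$ is $O(\delta)$, whatever the value of $\omega$. We consider three cases.

(i) $|\omega|\ge\omega_1$, where $\omega_1$ is a large constant. From $\omega\Sigma P\xi=P\cL\xi+o(1)=O(1)$ we have $\|P\xi\|\le1/4$. The remaining one of $\xi_\sU^\pm$ then dominates, and $|\langle\xi,\Sigma\xi\rangle|>1/2$. This contradicts~(\ref{neutral}).

In the other cases $|\omega|<\omega_1$, so both $\xi_\sU^\pm$ are $O(\delta)$. Then~(\ref{structure}) yields
\begin{equation}
\label{components}
2\xi_\sA-\omega\Sigma\xi_\sT=O(\delta),\qquad\omega\xi_\sA=O(\delta),\qquad(1\pm\omega)\xi_\sE^\pm=O(\delta).
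\end{equation}

(ii) $1/2\le|\omega|<\omega_1$. Now $\xi_\sA$, $\xi_\sT$, and one of $\xi^\pm_\sE$ are $O(\delta)$. Hence $|\langle\xi,\Sigma\xi\rangle|=1-O(\delta)$, again in contradiction with~(\ref{neutral}).

(iii) $0<|\omega|<1/2$. Now $\xi_\sE=O(\delta)$ and $\|\xi_\sA\|\le\frac14\|\xi_\sT\|+O(\delta)$, so $\|\xi_\sT\|^2\ge1/2$. Let $h$ be the $\sY$ component of $\cL\xi$. It equals $\omega[\Sigma\xi_\sT+O(\delta)]+o(1)$, where $\Sigma\xi_\sT\in\sA$. Completing the square and using~(\ref{inverse}), we obtain
\begin{equation}
\langle\xi,\cL\xi\rangle=\langle\xi_\sT,\cM\xi_\sT\rangle+\langle h,\cL_{\sY\sY}^{-1}h\rangle\ge|\omega|^2\big(\tfrac14-C\delta\big)+o(1).
\end{equation}
This contradicts~(\ref{neutral}) as well, and stability follows. Note that the error in the last inequality is proportional to $|\omega|^2$. For this reason arbitrarily small or vanishing eigenvalues of $\cM$ are allowed.

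\emph{Necessity for real solitons.} Here we work in the original space with the real inner product. A mode growing as $e^{\lambda\tau}$ solves $(\cL-i\lambda)\xi=0$. For $0\le\lambda\le1/2$ the $\sY$ block of $\cL-i\lambda$ is invertible, by the argument that gave~(\ref{inverse}). Eliminating it produces a real $m\times m$ matrix $\cM(\lambda)$, continuous in $\lambda$, with $\cM(0)=\cM$. For $\cL_0$ the elimination gives $\lambda^2/2$ times the identity, and therefore $\cM(\lambda)=\lambda^2/2+O(\delta)$.

The orthogonal involution $\halpha_2$ commutes with $\cL$, anticommutes with $i$, preserves $\sY$, and equals $-1$ on $\sT$. Consequently $-\halpha_2(\cL-i\lambda)$ is symmetric, and so is $\cM(\lambda)$. If $\cM(0)$ has a negative eigenvalue, the lowest eigenvalue of $\cM(\lambda)$ vanishes at some $\lambda\in(0,1/2)$, because $\cM(1/2)>0$. This gives a growing mode and completes the proof of (a). The spectrum is symmetric under $\lambda\to-\lambda$, so the conclusion does not depend on the sign of $\epsilon$ in $\tau=\epsilon t$.

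\emph{Arbitrary patterns.} For finite $S$, the function $\cW$ attains its minimum on the torus. The minimizer is stable by (a), and~(\ref{v}) gives both~(\ref{shape}) and the formula for $N$.

For infinite $S$, take the minimizers $\psi^{(j)}$ for the sets $S\cap[-j,j]$. They are uniformly bounded solutions of one ordinary differential equation. A subsequence therefore converges locally uniformly to a solution $\psi$. The coefficients $A_n$ converge, and the supremum bound in~(\ref{v}) persists. The bounded operators $\cL^{(j)}-L$ and the projectors onto $\sT^{(j)}$ converge strongly. The inverses~(\ref{inverse}) are uniformly bounded, so they converge strongly too, by the resolvent identity. Hence $\cM^{(j)}\to\cM$ strongly, and $\cM\ge0$. The sufficiency proof did not use the finiteness of $S$, so (b) follows.

\subsection{Symmetry and stability}

Theorem~\ref{th1} already provides stable solitons with no inversion symmetry, for instance on $S=\{0,1,3\}$. To find which phases are selected, we use
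\begin{equation}
\label{W}
\cW(\theta)=\cH\Big(\sum_{n\in S}e^{i\theta_n}w_n\Big)+O(\delta^2+\eta),
\end{equation}
where the constant now depends on $m$. Indeed, discarding $z$ changes $\cH$ by $O(\eta)$, since $\langle z,Lz\rangle=-\langle z,|\psi|^2\psi\rangle$. Discarding $a$ and $b$ is a displacement $O(\delta)$ against a gradient $O(\delta)$. By analyticity, (\ref{W}) also holds for two derivatives in $\theta$.

For two adjacent humps with phase difference $\vartheta$, the leading term is, up to a constant,
\begin{equation}
\label{two}
2\Big(\frac{f_1}{\epsilon}+2\nu_1\Big)\cos\vartheta+2\nu_2\cos^2\vartheta,\qquad
\nu_1=\tfrac12\!\int(|w_0|^2+|w_1|^2)\,w_0^\dagger w_1,\qquad\nu_2=\int(w_0^\dagger w_1)^2 .
\end{equation}
When a negative $\nu_1$ dominates the other terms and the error, the in-phase pair is stable and the out-of-phase pair is unstable, for both signs of $g$. This is the behavior found in Ref.~\cite{WZK}, whose data give $\nu_1\approx-1.8\times10^{-3}$. It is a consequence of the sign of an overlap, and other flat bands behave differently.

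\begin{theorem}
\label{th2}
Let $g>0$, $\Omega=MJ$, $\cos\pi\gamma=-1/M$ with $0<\gamma<1$, and $\mu=\bar\mu+J/\sqrt M$. Let $M$ be sufficiently large, and let $V_0$ be sufficiently large for this $M$. Then all real solitons on $S=\{-1,0,1\}$ are unstable, including the two that have all the symmetries of $H$. The same sites carry two spectrally stable solitons that break time reversal, with
\begin{equation}
\theta_1-\theta_0=\pm\tfrac{2\pi}{3}+O(M^{-1/2}),\qquad\theta_0-\theta_{-1}=\pm\tfrac{2\pi}{3}+O(M^{-1/2}),
\end{equation}
where the two signs are equal.
\end{theorem}

To prove this, note from~(\ref{regime1}) and~(\ref{regime2}) that $f_1/\epsilon$ and $f_2/\epsilon$ both equal $M^{-1/2}+O(M^{-5/2})$. Also $\delta=O(M^{-1/2})$, while $\kappa$ and $\eta$ are $O(1/M)$. Formula~(\ref{W}) becomes
\begin{equation}
\cW=\text{const}+M^{-1/2}\big|e^{i\theta_{-1}}+e^{i\theta_0}+e^{i\theta_1}\big|^2+O(1/M),
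\end{equation}
together with two derivatives. Modulo a common phase, the leading term has two nondegenerate minima, with steps $\pm2\pi/3$. They persist as local minima of $\cW$, and the corresponding solitons are stable. Their relative phases are not multiples of $\pi$, so no global phase makes them $\halpha_2$-invariant.

Any real configuration has two equal phases. Shifting these by $\pm\vartheta$ turns the squared modulus into $(2\cos\vartheta+1)^2$ or $(2\cos\vartheta-1)^2$. Both have a negative second derivative at $\vartheta=0$, so Theorem~\ref{th1}(a) gives instability. Finally, the WF constructed in the Appendix is invariant under $\halpha_1$ and $\halpha_2$. By uniqueness, the solitons with signs $(+,+,+)$ and $(+,-,+)$ are fully symmetric. This proves Theorem~\ref{th2}.

The phase twist comes from competing first and second hoppings, a mechanism known in discrete chains~\cite{Kevrekidis,Koukouloyannis}. In the continuous model it relies on the spin: a localized stationary state of a scalar one-dimensional GP equation carries no current and is real up to a constant phase.

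\section{Wannier breathers}
\label{breathers}

\subsection{Few-mode dynamics}

We now let the populations of $m\ge2$ humps vary, writing $A_n=\sqrt{1+I_n}\,e^{i\theta_n}$ for $n\in S$. The parameter $s$ below bounds the population imbalance $|I|$, taken in the Euclidean norm. In this section the constants may depend on $m$, but not on the positions of the humps.

\begin{theorem}
\label{th3}
There are positive constants $c$, $C$, $s_0$ with the following property. If $C\sqrt\delta\le s\le s_0$, there is a real-analytic family $\Phi(I,\theta)\in H^2$, defined for $|I|<3s$ and $\theta\in\mathbb T^m$, that commutes with global phase shifts and satisfies
\begin{equation}
\label{Heff}
\Big\|\Phi-\sum_{n\in S}A_nw_n\Big\|_2\le C\delta,\qquad
\cH_{\rm eff}:=\cH(\Phi)=\cH\Big(\sum_{n\in S}A_nw_n\Big)+O(\delta^2+\eta).
\end{equation}
Let $e^{-c/s}\le\zeta\le s^3$. Suppose that $\psi(0)\in H^2$, that $|\cH(\psi(0))|\le m$, and that $\|\psi(0)-\Phi(I^0,\theta^0)\|_2\le\zeta$ with $|I^0|\le s$. Then, for $|\tau|\le c\,\zeta^{-1/2}$,
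\begin{equation}
\big\|\psi(\tau)-\Phi\big(I(\tau),\theta(\tau)\big)\big\|_2\le C\zeta,\qquad|I(\tau)|\le2s .
\end{equation}
Here $(I,\theta)$ obeys Hamilton's equations for $\cH_{\rm eff}$ up to a forcing $O(\zeta^{3/2})$. The symplectic form is the restriction to the family of $\varpi(\xi,\xi')=2\,\mathrm{Re}\langle i\xi,\xi'\rangle$.
\end{theorem}

Taking $\zeta=e^{-c/s}$ gives a lifetime of order $e^{c/(2s)}$. The energy condition is mild, since $\cH_{\rm eff}\approx-m/2$.

We construct $\Phi$ by the classical method of iterating with a loss of analyticity~\cite{Neishtadt}, as used for Hamiltonian slow manifolds in Refs.~\cite{GL,MacKay,KW}. We then separate the normal modes of opposite symplectic signature, in the spirit of superadiabatic theory~\cite{Nenciu93}. Both steps rest on one lemma.

Put $y=(I/s,\theta)$. Let $\mathcal D_r$ be the complex $r$-neighborhood of the real set $|I|\le3s$, $\theta\in\mathbb T^m$, in these coordinates. In Lemma~\ref{lem}, $\|\cdot\|_r$ is the supremum norm on $\mathcal D_r$.

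\begin{lemma}
\label{lem}
Let $\Theta$ act on analytic functions with values in a Banach space, and let $\|\Theta0\|_{r_0}\le a$. Suppose that
\begin{equation}
\label{lip}
\|\Theta\Gamma-\Theta\Gamma'\|_{r-\rho}\le\Big(\frac14+\frac{C_1s}{\rho}\Big)\|\Gamma-\Gamma'\|_r
\end{equation}
for $0<\rho<r\le r_0$, whenever $\|\Gamma\|_r,\|\Gamma'\|_r\le2a$. Then there are $\Gamma'$ and $\Gamma=\Theta\Gamma'$, both bounded by $2a$ on $\mathcal D_{r_0/2}$, with $\|\Gamma-\Gamma'\|_{r_0/2}\le2a\,2^{-r_0/(8C_1s)}$.
\end{lemma}

Indeed, take $\rho=4C_1s$, $\Gamma_0=0$, and $\Gamma_{j+1}=\Theta\Gamma_j$. By induction, $\|\Gamma_{j+1}-\Gamma_j\|_{r_0-j\rho}\le2^{-j}a$, so the iterates stay bounded by $2a$. We stop at $j=\lfloor r_0/(2\rho)\rfloor$. Below, $\beta=e^{-c_1/s}$ denotes a bound for the resulting exponentially small errors.

\subsection{The family of breathers}

On the occupied sites, Eq.~(\ref{system}) reads
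\begin{equation}
\dot I_n=2\,\mathrm{Im}(A_n^*p_n),\qquad\dot\theta_n=-I_n-\mathrm{Re}(p_n/A_n).
\end{equation}
We write this as $\dot y=X(y,v)$, where now $v=(b,z)$ and $\|v\|=\|b\|_2+\Lambda(\|z\|_2+\|z\|_\infty)$. The remaining equations are
\begin{equation}
i\dot v=L_0v+G(y,v),\qquad L_0=(-1)\oplus L,\qquad G=\big(|b_n|^2b_n+p_n,\;Q|\psi|^2\psi\big).
\end{equation}
All these functions extend analytically to $\mathcal D_1$. Fix $\Lambda$ large. For $\|v\|=O(\delta)$, the bounds~(\ref{p}) and $\delta\le s^2$ give
\begin{equation}
|X|\le Cs,\qquad\|D_vX\|\le C/s,\qquad\|L_0^{-1}G(y,0)\|\le C\delta,\qquad\|L_0^{-1}D_vG\|\le\tfrac14 .
\end{equation}

A graph $v=\Gamma(y)$ is invariant if it is a fixed point of
\begin{equation}
\Theta\Gamma=L_0^{-1}\big[iD\Gamma\,X(y,\Gamma)-G(y,\Gamma)\big].
\end{equation}
By the Cauchy estimate, the term with $D\Gamma$ has Lipschitz constant at most $Cs/\rho+C\delta/(\rho s)\le Cs/\rho$. Lemma~\ref{lem} therefore applies with $a=C\delta$ and $r_0=1$. The iteration preserves reality and commutes with global phase shifts.

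Let $\Phi(y)$ be the state with $v=\Gamma(y)$, and abbreviate $X=X(y,\Gamma(y))$. Since $\Gamma=\Theta\Gamma'$, the function $L_0\Gamma$ equals the square bracket evaluated at $\Gamma'$. The defect of invariance is thus the difference of the brackets at $\Gamma$ and $\Gamma'$, and it does not contain the unbounded operator $L$. Denoting the GP vector field by $\mathcal F(\psi)=-i(L\psi+|\psi|^2\psi)$, we have for real $y$
\begin{equation}
\label{defect}
\|\mathcal F(\Phi)-D\Phi\,X\|_2\le C\beta,\qquad\|L\Phi\|_2\le C,\qquad\|Q\Phi\|_2\le C\eta .
\end{equation}
Formula~(\ref{Heff}) now follows as did~(\ref{W}). In particular,
\begin{equation}
\label{convex}
\cH_{\rm eff}=-\tfrac m2+\tfrac12|I|^2+O(\delta).
\end{equation}

In the variables $(I,\theta)$ the derivatives of $\Gamma$ are $O(\delta/s)=O(s)$. The restricted symplectic form is therefore close to the canonical one and is nondegenerate. Since $\varpi(\mathcal F,\cdot)=D\cH$, the first bound in~(\ref{defect}) shows that $X$ differs from the Hamiltonian field of $\cH_{\rm eff}$ by $O(\beta)$.

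\subsection{Normal modes}

We split the doubled space into $\sE^+\oplus\sU^+$ and its orthogonal complement. Neither part depends on $y$. Linearizing at $\psi=\Phi(y)$, we obtain, as in~(\ref{structure}),
\begin{equation}
\Sigma\cL=\begin{pmatrix}L_1+R_{11}&R_{12}\\R_{21}&L_2+R_{22}\end{pmatrix},\qquad
L_1=(-1)\oplus L,\qquad L_2=\mathsf N\oplus1\oplus(-\bar L).
\end{equation}
Here $\bar L$ is the conjugate of $L$, and $\mathsf N(\theta)$ is the restriction of $\Sigma\cL_0$ to $\sA\oplus\sT$, which satisfies $\mathsf N^2=0$. The band-to-band parts of the $R_{ij}$ are $O(s)$, and their other parts are $O(1)$.

We look for an operator $B(y)=(1,Z(y))^T$ whose range is transported by the linearized flow:
\begin{equation}
\label{transport}
\Sigma\cL B=iDB\,X+B\tilde L,\qquad\tilde L=L_1+R_{11}+R_{12}Z .
\end{equation}
This is the Riccati equation
\begin{equation}
\label{riccati}
L_2Z-ZL_1=iDZ\,X-R_{21}-R_{22}Z+ZR_{11}+ZR_{12}Z .
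\end{equation}
The linear equation $L_2Z-ZL_1=F$ separates into four blocks.
\begin{itemize}
\item From $\sE^+$ to the band, the solution is $(L_2+1)^{-1}F$, of norm at most $C\|F\|$.
\item From $\sE^+$ to $\sU^-$, it is $(1-\bar L)^{-1}F$.
\item From $\sU^+$ to the band, it is $-\sum_{j\ge0}L_2^jFL^{-j-1}$.
\item From $\sU^+$ to $\sU^-$, it is $-\mathrm{sgn}(\epsilon)\int_0^\infty e^{-t|\bar L|}Fe^{-t|L|}dt$.
\end{itemize}
The last three solutions have norm at most $C\delta\|F\|$. Only the definite sign of $L$ on $\sU$ is used, so the continuous spectrum causes no small denominators.

We give these three blocks a large constant weight $\Lambda'$ in the norm of $Z$, and invert the left-hand side of~(\ref{riccati}). The terms without $DZ$ then have Lipschitz constant $C(s+1/\Lambda'+\Lambda'\delta)\le1/4$ for $\|Z\|=O(s)$. The term with $DZ$ contributes $Cs/\rho$. Lemma~\ref{lem}, with $a=Cs$ and $r_0=1/2$, gives $Z=O(s)$ such that~(\ref{transport}) holds up to a bounded operator of norm $O(\beta)$.

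Since $L_2Z-ZL_1$ is bounded, $Z$ maps the domain of $L_1$ into that of $L_2$. It also has norm $O(s)$ with respect to the graph norm $\|\xi\|+\delta\|L\xi\|$. Finally, for $u\in\sE^+\oplus\sU^+$,
\begin{equation}
\label{krein}
\mathcal N(u)=\langle Bu,\Sigma Bu\rangle=[1+O(s^2)]\,\|u\|^2 .
\end{equation}
This positive form takes the place of the energy, which need not be definite.

\subsection{Long-time evolution}

Let $\mathsf Bu=(Bu)^++[(Bu)^-]^*$ be the physical perturbation associated with $Bu$, and write
\begin{equation}
\psi=\Phi(y)+\xi,\qquad\xi=\mathsf B(y)u .
\end{equation}
For $\|u\|\le s$, the derivative of this map with respect to $(I,\theta,u)$ differs by $O(s)$ from that of $\sum_{n\in S}A_nw_n+u$. It therefore defines local coordinates, and initially $\|u\|+|I-I^0|\le C\zeta$. The solution of~(\ref{scaled}) is global and stays in $H^2$. By the graph-norm bound on $Z$, the vector $u$ stays in the domain of $L_1$, which justifies the differentiations below.

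We first bound the nonlinear remainder. In the rescaled coordinate $H\ge-\frac14\chi^2\partial_x^2-\gamma^2-|\Omega|/2$. Together with~(\ref{K}), this gives
\begin{equation}
\|\partial_x\psi\|_2^2\le C\big(|\langle\psi,L\psi\rangle|+\|\psi\|_2^2\big).
\end{equation}
The conservation laws and the inequality $\|\psi\|_\infty^2\le\|\psi\|_2\|\partial_x\psi\|_2$ then imply $\|\partial_x\psi\|_2\le C$ at all times. The same bound holds for $\Phi$, by~(\ref{defect}). Hence $\|\xi\|_\infty\le C\|u\|^{1/2}$, and the part of $\mathcal F(\Phi+\xi)$ that is nonlinear in $\xi$ is $O(\|u\|^{3/2})$ in $L^2$.

Substituting the coordinates into~(\ref{scaled}) and using~(\ref{defect}) and~(\ref{transport}), we find
\begin{equation}
\big[D\Phi+(D\mathsf B)u\big](\dot y-X)+\mathsf B(\dot u+i\tilde Lu)=O\big(\beta+\|u\|^{3/2}\big).
\end{equation}
The operator on the left is the derivative of the coordinate map, which is invertible. Thus $\dot u+i\tilde Lu$ and the forcing in the equations for $(I,\theta)$ are both $O(\beta+\|u\|^{3/2})$. Using~(\ref{transport}) once more, we obtain
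\begin{equation}
\frac{d}{d\tau}(Bu)=-i\Sigma\cL\,Bu+O\big(\beta+\|u\|^{3/2}\big).
\end{equation}
The first term on the right does not change $\mathcal N$, because $\cL$ is self-adjoint. Therefore
\begin{equation}
\label{final}
\Big|\frac{d\mathcal N}{d\tau}\Big|\le C\|u\|\big(\beta+\|u\|^{3/2}\big),\qquad
\Big|\frac{d\cH_{\rm eff}}{d\tau}\Big|\le C\big(\beta+\|u\|^{3/2}\big).
\end{equation}

Choose the constant $c$ in the theorem so that $\beta\le\zeta^{3/2}$. Let $C_2$ be such that initially $\sqrt{\mathcal N}\le C_2\zeta$. As long as $\sqrt{\mathcal N}\le3C_2\zeta$ and $|I|\le2s$, Eq.~(\ref{final}) shows that $\sqrt{\mathcal N}$ and $\cH_{\rm eff}$ change by at most $C\zeta^{3/2}|\tau|$. For $|\tau|\le c\zeta^{-1/2}$ with small $c$, this yields $\sqrt{\mathcal N}\le2C_2\zeta$. By~(\ref{convex}) it also yields $|I|^2\le s^2+C(\delta+\zeta)<4s^2$. Neither bound can therefore be reached during this time, and Theorem~\ref{th3} is proved.

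For two humps the effective system is integrable, because it also conserves $\|\Phi\|_2^2$. Its compact regular level curves, taken modulo the global phase, are periodic motions of the populations. At the parameters of Theorem~\ref{th2}, for example, two adjacent humps with $s\sim M^{-1/4}$ form a pendulum:
\begin{equation}
\cH_{\rm eff}=-1+\tfrac12(I_0^2+I_1^2)+2M^{-1/2}\cos(\theta_1-\theta_0)+O(M^{-3/4}).
\end{equation}
Its librations and rotations are the Josephson and self-trapping regimes~\cite{Smerzi}. Their typical period is of order $M^{1/4}$, whereas they persist in the GP equation for a time of at least $\exp(cM^{1/4})$.

\section{Conclusion}

We have shown that an isolated, nearly flat lowest band with well-localized WFs supports a spectrally stable WS on every set of sites. One threshold serves for all sets, including infinite aperiodic ones. The stable states minimize the phase energy, and symmetry is neither necessary nor sufficient for their stability. We have also shown that Wannier breathers obey a few-mode Hamiltonian for exponentially long times, in spite of their coupling to the empty sites and to the upper bands.

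The results have three limitations. First, we have not computed a numerical value of $\delta_0$. The hypotheses are verified in the regime~(\ref{regime1}), (\ref{regime2}), but not at the particular parameters simulated in Ref.~\cite{WZK}. Second, Theorems~\ref{th1} and~\ref{th2} concern spectral stability. Third, the exponential lifetime in Theorem~\ref{th3} requires initial data exponentially close to the family $\Phi$, and at a larger distance $\zeta$ the guaranteed time is of order $\zeta^{-1/2}$. We do not claim that the breathers are exactly periodic solutions of the GP equation.

\appendix*
\section{Verification of the small parameter}

We use the standard deep-lattice asymptotics of $h_0=-\frac12\partial_x^2+V_0\sin^2x$ as $V_0\to\infty$~\cite{Simon,Carlsson,Sacchetti}.
\begin{itemize}
\item The lowest band has real WFs $\phi_n$, with $\phi_0$ even and $E=\langle\phi_0,h_0\phi_0\rangle=O(V_0^{1/2})$. The next band is at a distance of order $V_0^{1/2}$.
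\item The amplitude $J=-\langle\phi_0,h_0\phi_1\rangle$ is positive and decays faster than any power of $V_0$. The absolute values of the longer hoppings sum to $o(J)$.
\item In the variable $V_0^{1/4}x$, the normalized function $\phi_0$ tends to a Gaussian in $L^1\cap L^\infty$, and $\sum_{n\ne0}|\phi_n|$ tends to zero uniformly on the central cell.
\end{itemize}
In addition, for $|\lambda-E|\le1$, the inverse of $h_0-\lambda$ on the complement of the band is bounded on $L^2$ and $L^\infty$ by a power of $V_0$. This follows from the Combes-Thomas estimate~\cite{CT}. Below, norms are taken in the variable $V_0^{1/4}x$, and $o(1)$ refers to $V_0\to\infty$ at fixed $M$.

Define an isometry $U$ on $\ell^2(\mathbb Z;\mathbb C^2)$ by
\begin{equation}
Uc=\sum_ne^{-i\gamma\sigma_z(x-n\pi)}\phi_n(x)\,c_n ,
\end{equation}
and put $\hat H=(H-E+\gamma^2/2)/J$. At $\Omega=0$, the factor $e^{-i\gamma\sigma_zx}$ removes the SOC, so the range of $U$ is invariant. For $\Omega=MJ$, the facts above give $U^\dagger\hat HU=\mathsf h+o(1)$ on $\ell^2$ and $\ell^\infty$, where $\mathsf h$ has the symbol
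\begin{equation}
\mathsf h(k)=-2\cos\pi\gamma\cos\pi k+2\sin\pi\gamma\sin\pi k\,\sigma_z+\tfrac M2\sigma_x .
\end{equation}
The blocks of $\hat H$ between the range of $U$ and its complement are $O(M)$. On the complement, $\hat H$ is large and positive, and $\hat H-\lambda$ has an inverse that is $o(1)$ for bounded $\lambda$. Block inversion then gives
\begin{equation}
(\hat H-\lambda)^{-1}=U(\mathsf h-\lambda)^{-1}U^\dagger+o(1),
\end{equation}
uniformly on compact subsets of the resolvent set of $\mathsf h$. This holds on $L^2$ and $L^\infty$, and by duality on $L^1$.

The two eigenvalues of $\mathsf h(k)$ are separated by at least $M$. The lower one is
\begin{equation}
\label{band}
\mathsf h_-(k)=-2\cos\pi\gamma\cos\pi k-\sqrt{\tfrac{M^2}{4}+4\sin^2\pi\gamma\sin^2\pi k}\,.
\end{equation}
By contour integration around this band, the lowest band of $H$ is simple and isolated. Moreover, $P$, $\hat HP$, and $(\hat H-\lambda)^{-1}Q$ converge to their counterparts for $\mathsf h$. The reduced resolvent of $\mathsf h$ is $O(1/M)$ within a distance $O(\sqrt M)$ of the lower band. This gives the bound on $\eta$ in~(\ref{regime1}).

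The lower projector of $\mathsf h$ equals $\frac12(1-\sigma_x)+O(1/M)$, where the error is measured by the sum of the moduli of its Fourier coefficients. Let $e_n$ be the image under $U$ of the spinor $(1,-1)^T/\sqrt2$ placed at site $n$. The Gram matrix of the functions $Pe_n$ is $1+O(1/M)$ on $\ell^1$ and $\ell^\infty$. Multiplying these functions by the inverse square root of the Gram matrix, we obtain a Wannier basis $w_n$ with
\begin{equation}
\|w_0-e_0\|_1+\sup_x\sum_n|w_n-e_n|=O(1/M).
\end{equation}
The basis is exponentially localized because the Bloch projector is analytic in $k$. The function $w_0$ inherits from $e_0$ the invariance under $\halpha_1$ and $\halpha_2$. Since the overlaps of the $e_n$ are $o(1)$, we conclude that $\chi\sim V_0^{1/4}$, $K=O(1)$, and $\kappa=O(1/M)$.

Finally, the convergence of $\hat HP$ on $L^\infty$ implies that the coefficients $f_l/J$ converge in $\ell^1$ to the Fourier coefficients of~(\ref{band}). Expanding the square root,
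\begin{equation}
\mathsf h_-(k)=\text{const}-2\cos\pi\gamma\cos\pi k+\frac{2\sin^2\pi\gamma}{M}\cos2\pi k+O(M^{-3}),
\end{equation}
which proves~(\ref{regime2}).

\end{document}
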